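\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Fn}{\mathcal{F}^{-}}
\newcommand{\Fp}{\mathcal{F}^{+}}
\newcommand{\Mn}{\mathcal{M}^{-}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Interfaces in a Pucci type segregation problem]
{A short proof of the regularity of interfaces in a Pucci type segregation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caffarelli, Patrizi, Quitalo and Torres proved that, in a two-phase segregation
problem governed by fully nonlinear operators $\Fn\le\Fp$, the regular part of the
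interface is relatively open and of class $C^{1,\alpha}$. We give a short proof, by
showing that every solution is $C^{1,\alpha}$ throughout the domain and applying the
implicit function theorem. The main step is an application of the weak Harnack
inequality to $\nabla u(x)\wedge\nabla u(y)$, once in each variable. No monotonicity
formula, blow-up analysis, improvement of flatness or transmission problem is needed,
and the operators only have to be uniformly elliptic and ordered.
\end{abstract}

\maketitle

\section{Introduction}

Two strongly competing populations with nonlinear diffusion can be modeled by the
system
\[
\Mn(u_1^\ep)=\Mn(u_2^\ep)=\frac1\ep\,u_1^\ep u_2^\ep\quad\text{in }\Om\subset\R^n,
\]
where $\Mn$ is Pucci's minimal operator. Quitalo \cite{Q} showed that, as $\ep\to0$
along a subsequence, the densities converge to functions $u_1,u_2\ge0$ with
$u_1u_2=0$. Their difference $u=u_1-u_2$ is a viscosity solution of
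\begin{equation}\label{P}
\begin{cases}
\Fn(u)=0&\text{in }\{u>0\}\\
\Fp(u)=0&\text{in }\{u<0\}\\
\Fn(u)\le0\le\Fp(u)&\text{in }\Om,
\end{cases}
\end{equation}
with $\mathcal F^\pm=\mathcal M^\pm$.

Caffarelli, Patrizi, Quitalo and Torres \cite{CPQT} studied \eqref{P} for a class of
extremal operators. Their main theorem concerns the interface
\[
\Gamma:=\p\{u>0\}\cap\Om
\]
of a Lipschitz solution: the points of $\Gamma$ at which $|u|$ grows linearly form a
relatively open $C^{1,\alpha}$ hypersurface. Their proof establishes non-degeneracy of
both phases, classifies blow-ups with the Alt--Caffarelli--Friedman formula, derives a
free boundary condition, and then adapts the sup-convolution method of Caffarelli
\cite{C1,C2}, in the fully nonlinear form due to Wang and Feldman, to pass from flat
to Lipschitz to $C^{1,\alpha}$ interfaces.

Recently Casey, Mihaila, Soria-Carro and Torres-Latorre \cite{CMST} proved the
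parabolic version of the theorem, for homogeneous operators with
$\Fn\le\Delta\le\Fp$. They also showed that $u$ is differentiable in space at every
point of $\Gamma$. Their argument retains the non-degeneracy and the monotonicity
formula, and replaces sup-convolutions by an improvement of flatness in the manner of
De Silva \cite{DS}, together with results on flat transmission problems.

In this paper we do not study the interface directly. We prove an interior
$C^{1,\alpha}$ estimate for $u$, which holds across $\Gamma$ at regular and singular
points alike. The regular set is then $\{u=0,\ \nabla u\ne0\}$, and the theorem of
\cite{CPQT} follows at once. The estimate comes from three observations.

First, since $\Fn\le\Fp$, the positive part of a difference of two solutions is a
subsolution for $\Mp$. In effect, so is the positive part of any directional
derivative of $u$. Second, the function
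\[
W(x,y)=\p_iu(x)\,\p_ju(y)-\p_ju(x)\,\p_iu(y)
\]
is a directional derivative of $u$ in each variable separately, and it is
antisymmetric. Hence $W^+$ is a subsolution in each variable, and it vanishes on at
least half of $B_r\times B_r$ for every $r$. By the weak Harnack inequality it decays
like a power of $r$, which means that in a small ball $u$ is almost a function of one
variable. Third, a function with $\Mn(u)\le0\le\Mp(u)$ which is almost a function of
one variable is almost affine.

Several ingredients are borrowed. The monotone dependence of the equation on $u$,
which lies behind the first observation, is used for a regularized equation in
\cite{CPQT} and \cite{CMST}. Applying the Krylov--Safonov theory to difference
quotients is the standard route to $C^{1,\alpha}$ estimates for a single operator
\cite[Section 5.3]{CC}, and truncated derivatives are a classical source of
subsolutions for the $p$-Laplacian, see \cite{E}. The decay of a subsolution that
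vanishes on half of a ball goes back to De Giorgi; for its use on $u^\pm$ in two-phase
problems see \cite{DSS}. The step for which we know no precedent is the use of $W$,
whose antisymmetry supplies the required measure information at every scale.

We also give short proofs of the other two results of \cite{CPQT}, the free boundary
condition and the existence of solutions. One assertion of the existence theorem,
Lipschitz continuity up to $\p\Om$ for merely Lipschitz data, is false as stated, and
we prove a corrected version; see Remark \ref{correction}.

\subsection{Organization of the paper}
Section \ref{secop} contains the assumptions, Section \ref{secmain} the statements,
and Section \ref{secback} the textbook results that we quote, together with the first
observation above. Existence is proved in Section \ref{secex}, the $C^{1,\alpha}$
estimate in Section \ref{secgrad}, and the results on the interface in Sections
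\ref{secfb} and \ref{secreg}. The Appendix contains a barrier and a counterexample.
The main theorem of \cite{CPQT}, where $u$ is assumed to be Lipschitz, requires only
Lemma \ref{diff} and Sections \ref{secgrad} and \ref{secreg}.

\section{The operators. Notation}\label{secop}

Fix $0<\lambda\le\Lambda$. For a symmetric $n\times n$ matrix $X$, let $\Mn(X)$ and
$\Mp(X)$ be the infimum and the supremum of $\tr(AX)$ over the symmetric matrices $A$
with $\lambda I\le A\le\Lambda I$. We assume that, for all symmetric $X$ and $Y$,
\begin{equation}\label{H}
\begin{gathered}
\Mn(Y)\le\mathcal F^\pm(X+Y)-\mathcal F^\pm(X)\le\Mp(Y),\\
\mathcal F^\pm(0)=0,\qquad \Fn(X)\le\Fp(X).
\end{gathered}
\end{equation}
In particular $\Mn\le\Fn\le\Fp\le\Mp$. We write $\mathcal F(u)$ for
$\mathcal F(D^2u)$, and all differential inequalities are meant in the viscosity
sense.

\begin{ex}
In \cite{CPQT}, $\Fn(X)=\inf_{A\in\mathcal A^1}\tr(AX)$ and
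$\Fp(X)=\sup_{A\in\mathcal A^2}\tr(AX)$, where $\mathcal A^1,\mathcal A^2$ are
rotation invariant subsets of $\{\lambda I\le A\le\Lambda I\}$ containing $I$. The
first line of \eqref{H} holds for each map $X\mapsto\tr(AX)$ and passes to infima and
suprema. Since $\Fn\le\tr\le\Fp$, these operators satisfy \eqref{H}.
\end{ex}

\begin{defn}
A function $u\in C(\Om)$ is a \emph{subsolution} if $\Fp(u)\ge0$ in $\Om$ and
$\Fn(u)\ge0$ in $\{u>0\}$. It is a \emph{supersolution} if $\Fn(u)\le0$ in $\Om$ and
$\Fp(u)\le0$ in $\{u<0\}$. It is a \emph{solution} if it is both, that is, if
\eqref{P} holds.
\end{defn}

Every solution satisfies
\begin{equation}\label{S}
\Mn(u)\le0\le\Mp(u).
\end{equation}
Condition \eqref{S} is preserved by rotations, by a change of sign, and by the
addition of affine functions. If $u$ is a solution and $c,r>0$, then $c\,u(z+rx)$ is a
solution for the operators $cr^2\mathcal F^\pm(X/(cr^2))$, which satisfy \eqref{H}
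with the same constants.

\begin{defn}[{\cite[Definition 6.1]{CPQT}}]\label{regular}
A point $x_0\in\Gamma$ is \emph{regular} if there is $M>0$ such that
$\sup_{B_r(x_0)}|u|\ge Mr$ for all sufficiently small $r>0$.
\end{defn}

\subsection{Notation}
A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. The letter
$C$ denotes universal constants. We write $B_r=B_r(0)$, $u^\pm=\max\{\pm u,0\}$,
$x=(x',x_n)$, and $\fint$ for an average. For $p,q\in\R^n$,
\[
|p\wedge q|^2:=\sum_{i<j}(p_iq_j-p_jq_i)^2=|p|^2|q|^2-\langle p,q\rangle^2 .
\]
Thus, if $q\neq0$, the distance from $p$ to the line $\R q$ is $|p\wedge q|/|q|$.

\section{Main results}\label{secmain}

We assume \eqref{H} throughout. The first three theorems correspond to Theorems
3.1--3.3 of \cite{CPQT}, the third being the main one. Except in the first, $\Om$ is
any open set.

\begin{thm}\label{thmex}
Let $\Om$ be a bounded smooth domain and $f\in C(\p\Om)$. There is a unique solution
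$u\in C(\overline\Om)$ of \eqref{P} with $u=f$ on $\p\Om$. It is locally Lipschitz in
$\Om$, and $u^\pm\not\equiv0$ if $f^\pm\not\equiv0$. It is Lipschitz in
$\overline\Om$ whenever there are Lipschitz functions $\psi,\varphi$ on
$\overline\Om$ with
\begin{equation}\label{barriers}
\Mn(\psi)\ge0\ge\Mp(\varphi)\ \text{ in }\Om,\qquad\psi=\varphi=f\ \text{ on }\p\Om,
\end{equation}
and in particular whenever $f\in C^2(\p\Om)$.
\end{thm}

\begin{thm}\label{thmfb}
Let $u$ be a solution of \eqref{P}, let $B$ be a ball contained in $\{u>0\}$ or in
$\{u<0\}$, and let $x_0\in\Gamma\cap\p B$. Let $\nu$ be the unit normal to $\p B$ at
$x_0$, inner in the first case and outer in the second. Then, for some $a>0$,
\begin{equation}\label{expansion}
u(x)=a\langle x-x_0,\nu\rangle+o(|x-x_0|).
\end{equation}
That is, the condition $u^+_{\nu}=u^-_{-\nu}$ holds on $\Gamma$ in the viscosity
sense of \cite{CPQT}.
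\end{thm}

\begin{thm}\label{thmreg}
Let $u$ be a solution of \eqref{P}. The set $\mathcal R$ of regular points is open in
$\Gamma$ and is locally a $C^{1,\alpha}$ hypersurface, with $\alpha\in(0,1)$
universal. At every $x_0\in\mathcal R$, \eqref{expansion} holds with $a>0$ and with
$\nu$ the unit normal to $\Gamma$ pointing into $\{u>0\}$.
\end{thm}

Theorems \ref{thmfb} and \ref{thmreg} are consequences of the following estimate.

\begin{thm}\label{thmgrad}
There is a universal $\alpha\in(0,1)$ such that every solution of \eqref{P} belongs
to $C^{1,\alpha}_{\rm loc}(\Om)$. If $\Om=B_4$, then
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\|u\|_{L^\infty(B_4)}.
\]
\end{thm}

\begin{remark}\label{correction}
Theorem 3.1 of \cite{CPQT} asserts that $u$ is Lipschitz in $\overline\Om$ for every
Lipschitz $f$ that changes sign. This fails already for $\mathcal F^\pm=\Delta$, see
Example \ref{counter}; the same obstruction is pointed out for the parabolic problem
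in \cite[Section 1.3]{CMST}. The proof in \cite[Section 5, Claim 1]{CPQT} relies on
Lipschitz functions satisfying \eqref{barriers}, and we have made their existence a
hypothesis. The results on the interface are local and are not affected.
\end{remark}

\section{Background: The weak Harnack inequality}\label{secback}

Besides Rademacher's theorem, our regularity proof quotes two results from \cite{CC}.
Both concern a single uniformly elliptic operator.

\begin{thm}[{Weak Harnack inequality, \cite[Theorem 4.8]{CC}}]\label{WH}
There are universal constants $\ep\in(0,1]$ and $C_0\ge1$ such that, if $v\ge0$ is
continuous and $\Mn(v)\le0$ in $B_{2r}(z)$, then
\[
\fint_{B_r(z)}v^\ep\,dx\le C_0\,v(x_0)^\ep\qquad\text{for every }x_0\in B_r(z).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 5.3]{CC}}]\label{J}
Let $\mathcal F$ be one of the operators $\Fn,\Fp$. If $u,v$ are continuous and
$\mathcal F(u)\ge0\ge\mathcal F(v)$ in an open set, then $\Mp(u-v)\ge0$ in that set.
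\end{thm}

The first is stated in \cite{CC} for cubes, and the usual covering argument gives it
for balls. Ellipticity is normalized differently in \cite{CC}; to quote the second
literally, replace $(\lambda,\Lambda)$ by $(\lambda/n,n\Lambda)$ once and for all,
which preserves \eqref{H}.

The next lemma and \eqref{S} are all that the regularity proof uses of \eqref{P}.

\begin{lem}\label{diff}
If $u$ is a subsolution and $v$ is a supersolution in $\Om$, then
\[
\Mp\big((u-v)^+\big)\ge0\quad\text{in }\Om.
\]
\end{lem}

\begin{proof}
The set $\{u>v\}$ is covered by the open sets $\{u>0\}$ and $\{v<0\}$. In the first,
$\Fn(u)\ge0\ge\Fn(v)$. In the second, $\Fp(u)\ge0\ge\Fp(v)$. By Theorem \ref{J},
$\Mp(u-v)\ge0$ in $\{u>v\}$. At a point where $u\le v$, a test function touching
$(u-v)^+$ from above has a local minimum, so its Hessian is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{thmex}}\label{secex}

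We begin with the interior Lipschitz bound.

\begin{lem}\label{lip}
If $u$ is a solution in $B_2$ and $|u|\le1$, then $u$ is Lipschitz in $B_{1/2}$ with
a universal constant.
\end{lem}

\begin{proof}
Fix $|h|<1$ and let $w=\pm(u(\cdot+h)-u)$. Let $x_0$ maximize $(1-|x|)|w(x)|$ over
$\overline B_1$. It suffices to bound this maximum by $C|h|$. We may assume that it is
positive, and we choose the sign so that $w(x_0)>0$. Set
\[
\delta=(4C_0)^{-1/\ep},\qquad 2r=\delta(1-|x_0|),\qquad M=\frac{w(x_0)}{1-\delta}.
\]
By the choice of $x_0$, $|w|\le M$ in $B_{2r}(x_0)$. In this ball $v=1-w^+/M$ takes
values in $[0,1]$ and satisfies $\Mn(v)\le0$, by Lemma \ref{diff}. Moreover
$v(x_0)=\delta$ and $1-w/M\le2v\le2v^\ep$. Theorem \ref{WH} gives
$\fint_{B_r(x_0)}(1-w/M)\le2C_0\delta^\ep=1/2$. Since $|u|\le1$, it follows that
\[
\frac M2\le\fint_{B_r(x_0)}w\,dx
\le\frac{|B_r(x_0+h)\,\triangle\,B_r(x_0)|}{|B_r|}\le\frac{C|h|}r .
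\]
Hence $(1-|x_0|)w(x_0)\le2rM/\delta\le C|h|$.
\end{proof}

Now let $\Om$ be bounded and smooth. We apply Perron's method \cite{I} directly to
\eqref{P}, using the following properties.
\begin{itemize}
\item[(a)] If $v$ is a subsolution and $c\ge0$, then $v-c$ is a subsolution, because
$\{v-c>0\}\subset\{v>0\}$.
\item[(b)] Let $v\in C(\overline\Om)$ be a subsolution, and let $w\in C(\overline U)$
be a subsolution in an open set $U\subset\Om$, with $w\le v$ on $\p U$. The function
equal to $\max\{v,w\}$ in $U$ and to $v$ elsewhere is a subsolution. Indeed, a test
function touching it from above touches $v$ or $w$ at the same point and with the same
value. Likewise, the maximum of two subsolutions in $\Om$ is a subsolution.
\item[(c)] Uniform limits of subsolutions are subsolutions, and similarly for
supersolutions. This is the usual stability \cite[Proposition 2.9]{CC}, since near a
point where the limit is not zero the approximating functions eventually have its
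sign.
\item[(d)] If $v,w\in C(\overline\Om)$ are a subsolution and a supersolution, then
$v-w\le c:=\max_{\p\Om}(v-w)^+$ in $\Om$. This follows from (a), Lemma \ref{diff},
and the maximum principle \cite[Corollary 3.7]{CC} applied to $(v-c-w)^+$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmex}]
Uniqueness follows from (d). Suppose first that \eqref{barriers} holds, with $\psi$
and $\varphi$ both $L$-Lipschitz. Let $\mathcal P$ be the family of subsolutions
$v\in C(\overline\Om)$ with $v\le f$ on $\p\Om$, and let $u=\sup_{v\in\mathcal P}v$.
We have $\psi\in\mathcal P$, and $\psi\le u\le\varphi$ by (d).

\medskip\noindent\emph{Claim 1: $u$ is $L$-Lipschitz in $\overline\Om$.}
We use the translation argument of Walsh \cite{W}. Let $v\in\mathcal P$, $h\in\R^n$
and $U=\Om\cap(\Om-h)$. If $x\in\p U$, then one of the points $x$, $x+h$ lies on
$\p\Om$, where $\varphi=\psi$. Therefore
\[
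v(x+h)\le\varphi(x+h)\le\psi(x)+L|h|.
\]
By (a) and (b), the function equal to $\max\{\psi,v(\cdot+h)-L|h|\}$ in $U$ and to
$\psi$ elsewhere belongs to $\mathcal P$. Taking the supremum over $v$ gives
$u(x+h)-L|h|\le u(x)$ in $U$. As $\psi\le u\le\varphi$, the function $u$ is also
continuous at $\p\Om$, and the claim follows.

\medskip\noindent\emph{Claim 2: $u$ is a solution.}
By Claim 1 and the compactness of $\overline\Om$, $u$ is a uniform limit of finite
maxima of elements of $\mathcal P$. So it is a subsolution. If it is not a
supersolution, some $\phi\in C^2$ touches $u$ from below at a point $x_0\in\Om$ where
either $\Fn(\phi)>0$, or $\Fp(\phi)>0$ and $\phi<0$. In both cases, for small
$\delta,r>0$, the function $\phi+\delta(r^2-|x-x_0|^2)$ is a subsolution in
$B_r(x_0)$ and is at most $u$ on $\p B_r(x_0)$. Then (b) produces an element of
$\mathcal P$ which exceeds $u$ at $x_0$, a contradiction.

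\medskip\noindent\emph{Claim 3: \eqref{barriers} holds if $f\in C^2(\p\Om)$.}
Extend $f$ to a $C^2$ function on $\R^n$. Choose $\rho>0$ such that $\Om$ has an
exterior tangent ball of radius $\rho$ at every boundary point, and let
$Y=\{y:d(y,\Om)=\rho\}$. For $y\in Y$ put $b_y(x)=\rho^{-\gamma}-|x-y|^{-\gamma}$,
with $\gamma$ as in Lemma \ref{radial}. These functions are uniformly Lipschitz in
$\overline\Om$ and satisfy $\Mp(b_y)\le-c<0$ there, with $c$ independent of $y$. The
function $b=\min_{y\in Y}b_y$ vanishes on $\p\Om$. So we may take $\psi=f-Kb$ and
$\varphi=f+Kb$ with $K$ large.

\medskip
Finally, approximate $f\in C(\p\Om)$ uniformly by $C^2$ data. The corresponding
solutions converge uniformly by (d), and their limit $u$ is a solution by (c). It is
locally Lipschitz by Lemma \ref{lip}, and $f^\pm\not\equiv0$ implies
$u^\pm\not\equiv0$ by continuity.
\end{proof}

\section{H\"older continuity of the gradient}\label{secgrad}

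The following lemma is the main step of the paper.

\begin{lem}\label{wedge}
Let $u$ be a $1$-Lipschitz solution in $B_1$, and let $E$ be the set, of full measure,
where $u$ is differentiable. There is a universal $\alpha\in(0,1)$ such that, for
$0<r\le1$,
\[
|\nabla u(x)\wedge\nabla u(y)|\le Cr^{2\alpha}\qquad\text{for all }x,y\in E\cap B_r.
\]
\end{lem}

\begin{proof}
Let $r\le1/3$. We first transfer Theorem \ref{WH} to the derivatives of $u$.

\medskip\noindent\emph{Claim: Let $p\in\R^n$ and $M\ge0$. If
$g=\langle\nabla u,p\rangle$ satisfies $g\le M$ in $E\cap B_{3r}$, then}
\begin{equation}\label{WHg}
\fint_{B_r}(M-g^+)^\ep\,dx\le C_0\big(M-g^+(x_0)\big)^\ep
\qquad\text{for every }x_0\in E\cap B_r.
\end{equation}
Indeed, for small $t>0$ let $g_t=(u(\cdot+tp)-u)/t$. Since $u$ is Lipschitz and
$g\le M$ a.e.\ in $B_{3r}$, we have $g_t\le M$ everywhere in $B_{2r}$. Thus
$M-g_t^+\ge0$ there, and $\Mn(M-g_t^+)\le0$ by Lemma \ref{diff}. Theorem \ref{WH}
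gives \eqref{WHg} with $g_t$ in place of $g$. As $t\to0$, $g_t\to g$ at every point of
$E\cap B_r$, and the claim follows by dominated convergence.

\medskip
Now fix $i,j$ and define, for $x,y\in E$ and $0<s\le1$,
\[
W(x,y)=\p_iu(x)\,\p_ju(y)-\p_ju(x)\,\p_iu(y),\qquad
m(s)=\sup_{x,y\in E\cap B_s}|W(x,y)|.
\]
Let $M=m(3r)$ and $x_0,y_0\in E\cap B_r$. When either variable is frozen at a point of
$E\cap B_r$, $W$ is a function of the other variable to which the claim applies. Using
\eqref{WHg} first in $x$ and then in $y$, we get
\begin{align*}
\fint_{B_r}\fint_{B_r}\big(M-W^+(x,y)\big)^\ep\,dx\,dy
&\le C_0\fint_{B_r}\big(M-W^+(x_0,y)\big)^\ep\,dy\\
&\le C_0^2\big(M-W^+(x_0,y_0)\big)^\ep .
\end{align*}
Since $W(y,x)=-W(x,y)$, the function $W^+$ vanishes on at least half of
$B_r\times B_r$. So the left-hand side is at least $M^\ep/2$, and
\[
W(x_0,y_0)\le(1-\theta)M,\qquad\theta:=(2C_0^2)^{-1/\ep}\in(0,1/2].
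\]
Exchanging $x_0$ and $y_0$ gives the same bound for $-W(x_0,y_0)$. Hence
$m(r)\le(1-\theta)\,m(3r)$. Define $\alpha$ by $3^{-2\alpha}=1-\theta$. Since $m$ is
nondecreasing and $m(1)\le1$, iteration yields $m(r)\le(3r)^{2\alpha}$ for all
$r\le1$.
\end{proof}

Next we show that a function satisfying \eqref{S} which is almost one-dimensional is
almost affine. Let $\mathcal C_r=\{|x'|<r,\ |x_n|<r\}$.

\begin{lem}\label{affine}
Let $u\in C(\overline{\mathcal C_r})$ satisfy \eqref{S} in $\mathcal C_r$, and suppose
that $|u(x',x_n)-u(0,x_n)|\le\eta$ in $\overline{\mathcal C_r}$ for some $\eta>0$.
Then there is an affine function $\ell$ with $|u-\ell|\le C\eta$ in $\mathcal C_r$.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Subtracting an affine function of $x_n$, we may assume
that $u(0,\pm1)=0$. Let
\[
\phi(x)=\eta\big(2|x'|^2+K(1-x_n^2)\big),\qquad K=2n\Lambda/\lambda,
\]
so that $\Mp(\phi)=\eta\,(4(n-1)\Lambda-2K\lambda)<0$. Let $x$ be a maximum point of
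$u-\phi$ in $\overline{\mathcal C_1}$. It is not an interior point, because
$\Mp(u)\ge0$. Nor can $|x'|=1$, because then
\[
(u-\phi)(0,x_n)\ge(u-\phi)(x)-\eta+2\eta.
\]
So $|x_n|=1$, and $(u-\phi)(x)\le u(x)\le\eta$. It follows that
$u\le\phi+\eta\le(K+3)\eta$ in $\mathcal C_1$. The same argument applies to $-u$.
\end{proof}

\subsection{Proof of Theorem \ref{thmgrad}}
By Lemma \ref{lip} and scaling, it suffices to bound $[\nabla u]_{C^\alpha(B_{1/2})}$
when $u$ is a $1$-Lipschitz solution in $B_1$. Let $z\in B_{1/2}$ and $r\le1/4$. Lemma
\ref{wedge}, applied to $2u(z+x/2)$, gives
\[
|\nabla u(x)\wedge\nabla u(y)|\le Cr^{2\alpha}\qquad\text{for }x,y\in E\cap B_{2r}(z).
\]
Consequently, on $E\cap B_{2r}(z)$ the gradient stays within distance $Cr^\alpha$ of a
fixed line through the origin. Indeed, if $|\nabla u(y)|>r^\alpha$ at some point $y$
of this set we take the line $\R\nabla u(y)$, and otherwise any line will do.

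Choose coordinates centered at $z$ with the $x_n$-axis parallel to this line. Then
$|\nabla_{x'}u|\le Cr^\alpha$ a.e.\ in $B_{2r}$, so
$|u(x',x_n)-u(0,x_n)|\le Cr^{1+\alpha}$ in $\overline{\mathcal C_r}\subset B_{2r}$. By
Lemma \ref{affine}, there is an affine function $\ell_{z,r}$ such that
\begin{equation}\label{camp}
|u-\ell_{z,r}|\le Cr^{1+\alpha}\quad\text{in }B_r(z).
\end{equation}

This is Campanato's characterization of $C^{1,\alpha}$; we recall the argument. Let
$p_{z,r}=\nabla\ell_{z,r}$. By \eqref{camp}, $|p_{z,r}-p_{z,s}|\le Cr^\alpha$ for
$r/2\le s\le r$. So $p_{z,r}$ has a limit $p_z$ as $r\to0$, with
$|p_{z,r}-p_z|\le Cr^\alpha$. By \eqref{camp} again, $u$ is differentiable at $z$ and
$\nabla u(z)=p_z$. If $z,\bar z\in B_{1/2}$ and $r=2|z-\bar z|\in(0,1/4]$, comparing
$\ell_{z,r}$ with $\ell_{\bar z,r}$ in $B_{r/2}(z)$ gives
$|p_{z,r}-p_{\bar z,r}|\le Cr^\alpha$. Hence
$|\nabla u(z)-\nabla u(\bar z)|\le C|z-\bar z|^\alpha$. For $|z-\bar z|>1/8$ the same
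bound follows from $|\nabla u|\le1$. \qed

\section{Proof of Theorem \ref{thmfb}}\label{secfb}

We use only \eqref{S} and the differentiability of $u$ at $x_0$, given by Theorem
\ref{thmgrad}. Both hold for $-u$ as well, so we may assume that
$B=B_\rho(y)\subset\{u>0\}$. Passing to a smaller ball tangent at $x_0$, we may also
assume that $\overline B\subset\Om$.

Since $u(x_0)=0$ and $u>0$ in $B$, we have $\langle\nabla u(x_0),e\rangle\ge0$
whenever $\langle e,\nu\rangle>0$. Thus $\nabla u(x_0)=a\nu$ with $a\ge0$. That $a>0$
is Hopf's lemma. For small $c>0$, the function
$\phi=c(|x-y|^{-\gamma}-\rho^{-\gamma})$ is at most $u$ on the boundary of the annulus
$B\setminus\overline{B_{\rho/2}(y)}$. By Lemma \ref{radial} and \eqref{S}, $u-\phi$
has no minimum inside the annulus. So $u\ge\phi$ there, and
$a\ge\p_\nu\phi(x_0)>0$. \qed

\section{Proof of Theorem \ref{thmreg}}\label{secreg}

By Theorem \ref{thmgrad}, $u\in C^{1,\alpha}_{\rm loc}(\Om)$. At $x_0\in\Gamma$ we
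have $u(x_0)=0$, so $\sup_{B_r(x_0)}|u|=|\nabla u(x_0)|\,r+o(r)$. By Definition
\ref{regular},
\[
\mathcal R=\{x\in\Gamma:\nabla u(x)\ne0\},
\]
which is open in $\Gamma$. By the implicit function theorem, near $x_0\in\mathcal R$
the set $\{u=0\}$ is a $C^{1,\alpha}$ graph, with $u>0$ on one side and $u<0$ on the
other. Near $x_0$ this graph therefore coincides with $\Gamma$ and with $\mathcal R$.
Finally, \eqref{expansion} holds with $a=|\nabla u(x_0)|$ and
$\nu=\nabla u(x_0)/a$. \qed

\section{Appendix}

\begin{lem}\label{radial}
If $\gamma=n\Lambda/\lambda$, then
$\Mn(|x|^{-\gamma})=\gamma(\lambda+\Lambda)|x|^{-\gamma-2}>0$ for $x\ne0$.
\end{lem}

\begin{proof}
The Hessian has the eigenvalue $\gamma(\gamma+1)|x|^{-\gamma-2}$ once and the
eigenvalue $-\gamma|x|^{-\gamma-2}$ with multiplicity $n-1$, and
$\lambda(\gamma+1)-\Lambda(n-1)=\lambda+\Lambda$.
\end{proof}

\begin{ex}\label{counter}
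This classical example shows that Lipschitz data need not give a solution that is
Lipschitz in $\overline\Om$. Take $\mathcal F^\pm=\Delta$, which is the case
$\mathcal A^1=\mathcal A^2=\{I\}$ of \cite{CPQT}. Let $\Om$ be the unit disc in $\R^2$
and $f(x)=|x_2|-1/2$, a Lipschitz function that changes sign on $\p\Om$. The only
solution is the Poisson integral of $f$, and
\[
\frac{u(r,0)-u(1,0)}{1-r}
=\frac{1+r}{2\pi}\int_{-\pi}^{\pi}\frac{|\sin t|}{1-2r\cos t+r^2}\,dt .
\]
By Fatou's lemma this tends to $+\infty$ as $r\to1^-$, because $|\sin t|/(1-\cos t)$
is not integrable near $0$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{C1} L.~Caffarelli. A Harnack inequality approach to the regularity of free
boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$.
\emph{Rev. Mat. Iberoamericana}, 3:139--162, 1987.

\bibitem{C2} L.~Caffarelli. A Harnack inequality approach to the regularity of free
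boundaries. Part II: Flat free boundaries are Lipschitz.
\emph{Comm. Pure Appl. Math.}, 42:55--78, 1989.

\bibitem{CC} L.~Caffarelli and X.~Cabr\'e. \emph{Fully nonlinear elliptic equations}.
Colloquium Publications 43, American Mathematical Society, 1995.

\bibitem{CPQT} L.~Caffarelli, S.~Patrizi, V.~Quitalo and M.~Torres. Regularity of
interfaces for a Pucci type segregation problem.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 36:939--975, 2019.
Statements and numbering are quoted from arXiv:1803.03337.

\bibitem{CMST} E.~Casey, C.~Mihaila, M.~Soria-Carro and C.~Torres-Latorre. A fully
nonlinear parabolic segregation problem. arXiv:2610.38480, 2026.

\bibitem{DS} D.~De Silva. Free boundary regularity for a problem with right hand side.
\emph{Interfaces Free Bound.}, 13:223--238, 2011.

\bibitem{DSS} D.~De Silva and O.~Savin. Lipschitz regularity of solutions to two-phase
free boundary problems. arXiv:1702.02958, 2017.

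\bibitem{E} L.~C. Evans. A new proof of local $C^{1,\alpha}$ regularity for solutions
of certain degenerate elliptic P.D.E. \emph{J. Differential Equations}, 45:356--373,
1982.

\bibitem{I} H.~Ishii. Perron's method for Hamilton--Jacobi equations.
\emph{Duke Math. J.}, 55:369--384, 1987.

\bibitem{Q} V.~Quitalo. A free boundary problem arising from segregation of
populations with high competition. \emph{Arch. Ration. Mech. Anal.}, 210:857--908,
2013.

\bibitem{W} J.~B. Walsh. Continuity of envelopes of plurisubharmonic functions.
\emph{J. Math. Mech.}, 18:143--148, 1968.

\end{thebibliography}
\end{document}
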